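\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\newcommand{\claim}[1]{\par\medskip\noindent\textit{Claim #1:}}

\title{OPTIMAL STABILITY OF THE ULTRA-METRIC\\ ON HOMOTOPY GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
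\maketitle

\begin{abstract}
M\'emoli and Zhou equipped the fundamental group of a compact, semi-locally simply connected geodesic space with an ultra-metric, and proved that it depends on the space in a $2$-Lipschitz way for the Gromov-Hausdorff distance. We show that the optimal constant is $4/3$, and that it holds for all length spaces. We then extend the estimate to all homotopy groups and to non-geodesic spaces. If discrete $n$-spheres can be filled in while losing a factor $\lambda$ in the Lipschitz constant, we obtain the constant $1+\lambda/3$ for $\pi_n$. This is optimal for every $\lambda$ when $n=1$, and for $\lambda\geq 7$ when $n\geq2$. If only diameters are controlled, up to a factor $\kappa$, the optimal constant is $1+\kappa$ for every $n$ and $\kappa$.
\end{abstract}

\tableofcontents

\section{Introduction}

A loop that winds around a circle of length $L$ can never be contracted. It does become contractible once the loop is allowed to make jumps of size $L/3$, and this number is a reasonable measure of how essential the loop is. In \cite{MZ}, M\'emoli and Zhou used such measurements to organize the fundamental group of a geodesic space into a dendrogram, or equivalently into an ultra-metric space. Unlike the bare group, this object changes only a little when the space is perturbed, so it gives lower bounds for the Gromov-Hausdorff distance. In this paper we determine exactly how fast it can change, and we treat the same question for the higher homotopy groups.

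\subsection{Related work}

\paragraph{Ultra-metrics on homotopy groups.}
In degree $0$ the construction is single linkage clustering, which Carlsson and M\'emoli \cite{CM} showed to be $1$-Lipschitz. In degree $1$ it rests on the discrete fundamental groups of Plaut and Wilkins \cite{PW}. M\'emoli and Zhou proved that
\begin{equation}\label{eq:MZ}
\dgh\big(\pi_1(X),\pi_1(Y)\big)\leq 2\cdot\dgh(X,Y)
\end{equation}
for compact, geodesic, semi-locally simply connected (s.l.s.c.) spaces \cite[\S1.2]{MZ}. They left open whether the factor $2$ can be removed \cite[\S5.3.2]{MZ}, and they asked for a tree structure in higher degrees \cite[\S7]{MZ}. The size of a homotopy class that we use is a homotopical form of Gromov's filling radius \cite{Gromov,LMO}. A different pseudo-metric on $\pi_n$, induced by the uniform distance between maps, was studied by Brazas and Fabel \cite{BF}.

\paragraph{Fundamental groups of nearby spaces.}
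Moving a loop to a nearby space, by sampling it and joining the images of the samples, is a classical device; see Petersen \cite{Petersen} and Sormani and Wei \cite{SW}. The work closest to ours is that of Rodr\'iguez Mart\'in \cite{RM}. He proved that two length spaces at Gromov-Hausdorff distance less than $D$ have isomorphic fundamental groups if, in both, all loops of diameter less than $4D$ are null-homotopic. He also found a tree at distance $\pi/4$ from the unit circle. Since $\pi_1(\bbS^1)$ has diameter $2\pi/3$, his example already shows that the constant in \eqref{eq:MZ} cannot be less than $4/3$. We know of no upper bound better than $2$. Our examples in \S\ref{sec:fold} generalize his tree.

\paragraph{Vietoris-Rips complexes.}
A correspondence between two spaces induces simplicial maps between their Vietoris-Rips complexes \cite{CSO}. We combine these maps with a cubical version of the observation that a loop can be contracted by cutting it into three arcs. That observation is central to \cite{PW,Virk1}, and Virk \cite{Virk2} applied it to dense samples of geodesic spaces.

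\subsection{Overview of our results}

For a pointed metric space $X$ and $g\in\pi_n(X)$, let $\|g\|$ be the infimum of the scales $\epsilon$ at which $g$ becomes trivial in the Vietoris-Rips complex $\VR_\epsilon(X)$. We always equip $\pi_n(X)$ with the pseudo-ultra-metric $\mu(g,g')=\|g^{-1}g'\|$. For $n=1$ and the spaces considered in \cite{MZ}, this is the ultra-metric of M\'emoli and Zhou.

\begin{theorem}[Optimal stability of $\pi_1(\bullet)$]\label{thm:pi1}
For all length spaces $X$ and $Y$,
\[
\dgh\big(\pi_1(X),\pi_1(Y)\big)\leq \tfrac43\cdot\dgh(X,Y).
\]
Equality holds for a circle and a finite metric tree. Hence $4/3$ is the optimal constant, also among compact geodesic s.l.s.c.\ spaces.
\end{theorem}

Neither compactness nor semi-local simple connectedness is assumed. The length condition cannot simply be dropped, since a circle is a limit of its own proper subarcs. For $n\geq2$ it is not enough, since $\bbS^n$ is a limit of metric graphs. We replace it by a quantitative condition that makes sense in every degree.

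A \emph{lattice map} is a map $u:\{0,\dots,N\}^n\to X$ that is constant on the lattice points of $\partial[0,N]^n$. Its \emph{step} is the largest diameter of the image of the vertex set of a unit cube. A \emph{filling} of $u$ is a continuous extension $[0,N]^n\to X$ that is constant on $\partial[0,N]^n$. We give $[0,N]^n$ the $\ell^\infty$-metric, and define:
\begin{itemize}
\item $\lambda_n(X)$, the infimum of all $\lambda\geq1$ such that, for every $\delta>0$, every lattice map of step at most $\delta$ has a $\lambda\delta$-Lipschitz filling;
\item $\kappa_n(X)$, the infimum of all $\kappa\geq1$ such that, for every $\delta>0$, every lattice map of step at most $\delta$ has a filling that sends each unit cube to a set of diameter at most $\kappa\delta$.
\end{itemize}
For $n=1$ these are the usual quasiconvexity and bounded turning constants, and $\lambda_1(X)=1$ exactly for length spaces. Both constants are scale invariant. They are finite in every degree for every closed connected Riemannian manifold (Proposition \ref{prop:manifold}).

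\begin{theorem}[Stability of $\pi_n(\bullet)$]\label{thm:pin}
Let $X$ and $Y$ be path connected metric spaces, let $n\geq1$, and let $1\leq\lambda,\kappa<\infty$.
\begin{enumerate}
\item[(a)] If $\lambda_n(X),\lambda_n(Y)\leq\lambda$, then
$\dgh\big(\pi_n(X),\pi_n(Y)\big)\leq\big(1+\frac{\lambda}{3}\big)\cdot\dgh(X,Y)$.
\item[(b)] If $\kappa_n(X),\kappa_n(Y)\leq\kappa$, then
$\dgh\big(\pi_n(X),\pi_n(Y)\big)\leq(1+\kappa)\cdot\dgh(X,Y)$.
\item[(c)] If $\lambda_n(X)\leq\lambda$, then, with no further assumption on $Y$,
\[
\diam\pi_n(Y)\leq 2\,\dgh(X,Y)+\max\Big\{\diam\pi_n(X),\ \tfrac{2\lambda}{3}\,\dgh(X,Y)\Big\}.
\]
\end{enumerate}
\end{theorem}

All three parts follow from Theorem \ref{thm:subgroup}, which applies to arbitrary metric spaces and compares the two groups through a \emph{subgroup} of their product. The constants are attained.

\begin{theorem}[Optimality]\label{thm:sharp}
In each of the following cases there are compact metric spaces $X$ and $Y$ that satisfy the hypotheses of Theorem \ref{thm:pin} and give equality, with $X$ contractible, $Y$ homeomorphic to $\bbS^n$, and $\dgh(X,Y)=\frac12$:
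\begin{itemize}
\item in (a), for $n=1$ and every $\lambda\geq1$, and for every $n\geq2$ and $\lambda\geq7$;
\item in (b), for every $n\geq1$ and $\kappa\geq1$;
\item in (c), for every $n\geq1$ and $\lambda\geq1$.
\end{itemize}
\end{theorem}

In particular, the constant $2$ in \eqref{eq:MZ} is the right one for the class $\kappa_1=1$, which contains the length spaces. The gain in Theorem \ref{thm:pi1} comes from controlling lengths of paths instead of their diameters. We do not determine the optimal constant in (a) when $n\geq2$ and $\lambda<7$.

\subsection{Organization of the paper}

After listing notation in \S\ref{sec:notation} and recalling background in \S\ref{sec:background}, we construct $\mu$ in \S\ref{sec:ultra}. In \S\ref{sec:stability} we prove Theorem \ref{thm:pin} and a rigidity statement. In \S\ref{sec:examples} we build the extremal examples and prove Theorems \ref{thm:sharp} and \ref{thm:pi1}. Open problems are collected in \S\ref{sec:discussion}.

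\section{Notation}\label{sec:notation}

\begin{tabular}{ll}
\textbf{Symbol} & \textbf{Meaning}\\[4pt]
$|\cdot|$ & The $\ell^\infty$-norm on $\R^n$, used for all distances in boxes.\\
$V(G)$, $V(C)$ & The vertices of a grid $G$ and of a cell $C$, Definition \ref{def:grid}.\\
$[u]_\epsilon$ & The class of a grid map in $\pi_n(\VR_\epsilon(X))$, Definition \ref{def:grid}.\\
$\Phi_\epsilon$ & The discretization homomorphism, Proposition \ref{prop:Phi}.\\
$\|\cdot\|$, $\mu$ & The norm and the pseudo-ultra-metric on $\pi_n$, Definition \ref{def:mu}.\\
$B_N$, $G_N$, $G_N'$ & The cube $[0,N]^n$ and its grids of mesh $1$ and $\frac13$.\\
$\omega_n^X$ & The filling modulus, Definition \ref{def:omega}.
\end{tabular}

\section{Background}\label{sec:background}

\paragraph{Gromov-Hausdorff distance.}
Let $X$ and $Y$ be non-empty pseudo-metric spaces. A \emph{correspondence} is a subset $R\subset X\times Y$ that projects onto both factors. The \emph{distortion} of a relation $R$ is
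\[
\dis(R):=\sup\big\{|d_X(x,x')-d_Y(y,y')| : (x,y),(x',y')\in R\big\}.
\]
We have $\dgh(X,Y)=\frac12\inf_R\dis(R)\in[0,\infty]$, where $R$ ranges over correspondences \cite[Theorem 7.3.25]{BBI}; for pseudo-metric spaces this is the definition. If $X$ is a point, then $\dgh(X,Y)=\frac12\diam(Y)$.

\paragraph{Vietoris-Rips complexes.}
The simplices of $\VR_\epsilon(X)$ are the finite subsets of $X$ of diameter at most $\epsilon$. We do not distinguish the complex from its geometric realization.

\paragraph{Lipschitz maps.}
A metric space $E$ is \emph{injective} if every $c$-Lipschitz map into $E$ from a subset of a metric space extends to a $c$-Lipschitz map on the whole space. Compact metric trees are injective, and so are their finite products with the maximum metric; see \cite{Lang}. We also use the following elementary fact: if a box is covered by finitely many polytopes, and a map is $c$-Lipschitz on each of them, then it is $c$-Lipschitz on the box.

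\section{An Ultra-metric on $\pi_n(X,x_0)$}\label{sec:ultra}

\subsection{Discretization}

Fix $n\geq1$ and a pointed metric space $(X,x_0)$. We represent elements of $\pi_n$ by maps on boxes $B\subset\R^n$ that send $\partial B$ to the basepoint, identifying different boxes by rescaling.

\begin{definition}[Grid maps]\label{def:grid}
A \emph{grid} $G$ on $B$ is a product of finite partitions of the edges of $B$. Its \emph{cells} are the closed $n$-dimensional boxes of the resulting decomposition. A \emph{grid map} is a map $u:V(G)\to X$ with value $x_0$ at the vertices in $\partial B$. If $\diam u(V(C))\leq\epsilon$ for each cell $C$, then multilinear interpolation of barycentric coordinates gives a map $(B,\partial B)\to(\VR_\epsilon(X),x_0)$. Its class is denoted by $[u]_\epsilon\in\pi_n(\VR_\epsilon(X),x_0)$.
\end{definition}

\begin{lemma}[Comparison]\label{lem:compare}
Let $u$ and $u'$ be grid maps on $G$ and $G'$, where $G'$ refines $G$. Suppose that
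\[
\diam\big(u(V(C))\cup u'(V(c))\big)\leq\epsilon
\]
whenever a cell $c$ of $G'$ lies in a cell $C$ of $G$. Then $[u]_\epsilon=[u']_\epsilon$.
\end{lemma}

\begin{proof}
Both interpolations send $c$ into the simplex spanned by $u(V(C))\cup u'(V(c))$. So the linear homotopy between them stays in $\VR_\epsilon(X)$. It is constant on $\partial B$.
\end{proof}

Call a grid \emph{$\epsilon$-fine} for a continuous map $\alpha:(B,\partial B)\to(X,x_0)$ if $\diam\alpha(C)\leq\epsilon$ for every cell $C$. Such grids exist for every $\epsilon>0$.

\begin{proposition}[Discretization homomorphism]\label{prop:Phi}
For $\epsilon>0$, the formula $\Phi_\epsilon[\alpha]:=[\alpha|_{V(G)}]_\epsilon$, where $G$ is any $\epsilon$-fine grid for $\alpha$, defines a homomorphism
\[
\Phi_\epsilon:\pi_n(X,x_0)\to\pi_n(\VR_\epsilon(X),x_0).
\]
These homomorphisms commute with the inclusions $\VR_\epsilon(X)\subset\VR_{\epsilon'}(X)$.
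\end{proposition}

\begin{proof}
By Lemma \ref{lem:compare}, two $\epsilon$-fine grids give the same class as their common refinement. Given a homotopy, uniform continuity provides a grid $G$ and times $0=t_0<\dots<t_k=1$ such that every $C\times[t_{i-1},t_i]$ has an image of diameter at most $\epsilon$. Lemma \ref{lem:compare} with $G'=G$ shows that consecutive times give the same class. If $G$ is $\epsilon$-fine for two maps, then two adjacent copies of $G$ form an $\epsilon$-fine grid for their concatenation, so $\Phi_\epsilon$ is a homomorphism. The last assertion is clear.
\end{proof}

\begin{definition}\label{def:mu}
For $g,g'\in\pi_n(X,x_0)$, let
\[
\|g\|:=\inf\{\epsilon>0:\Phi_\epsilon(g)=1\},\qquad \mu(g,g'):=\|g^{-1}g'\|.
\]
Let $\sep\pi_n(X,x_0):=\inf_{g\neq1}\|g\|$, which is $\infty$ for the trivial group.
\end{definition}

Using the grid with one cell, we see that $\|[\alpha]\|\leq\diam\alpha(B)<\infty$. The kernels of the $\Phi_\epsilon$ form an increasing family of normal subgroups, so $\mu$ is a bi-invariant pseudo-ultra-metric. Its closed balls of radius $t$ partition $\pi_n(X,x_0)$, and these partitions become coarser as $t$ grows. This is the tree structure on $\pi_n$.

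The proof of Proposition \ref{prop:Phi} also applies to homotopies that move the basepoint. Since a based sphere is trivial exactly when it is freely null-homotopic, changing the basepoint along a path preserves $\|\cdot\|$. We therefore omit the basepoint when $X$ is path connected.

\begin{remark}
For $n=1$, the group $\pi_1(\VR_\epsilon(X),x_0)$ is the discrete fundamental group $\pi_1^\epsilon(X,x_0)$ \cite[\S4.2.1]{MZ}, and $\Phi_\epsilon$ is the $\epsilon$-discretization homomorphism of \cite[\S5.1]{MZ}. Thus $\mu$ agrees with the ultra-metric $\mu_{\theta_{\pi_1(X)}}$ of \cite{MZ} whenever the latter is defined.
\end{remark}

\subsection{Filling lattice maps}

Let $G_N$ and $G_N'$ be the grids of mesh $1$ and $\frac13$ on $B_N=[0,N]^n$. Lattice maps are the grid maps on the $G_N$, with arbitrary basepoint.

\begin{definition}[Filling modulus]\label{def:omega}
For $\delta>0$, let $\omega_n^X(\delta)\in[0,\infty]$ be the infimum of all $w>0$ such that, for every $N$, every lattice map on $G_N$ of step at most $\delta$ has a filling for which $G_N'$ is $w$-fine.
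\end{definition}

A cell of $G_N'$ has diameter $\frac13$ and lies in a cell of $G_N$. Hence
\begin{equation}\label{eq:omega}
\omega_n^X(\delta)\leq\min\big\{\tfrac13\lambda_n(X),\ \kappa_n(X)\big\}\cdot\delta .
\end{equation}

\begin{example}\label{ex:basic}
If $X$ is a length space, we can join consecutive values of a lattice map by nearly shortest paths of constant speed. So $\lambda_1(X)=1$.

A lattice map of step at most $\delta$, extended by its constant value on $\partial B_N$, is $\delta$-Lipschitz on $V(G_N)\cup\partial B_N$. Therefore $\lambda_n(X)\leq\lambda$ if Lipschitz maps into $X$ from subsets of $(\R^n,|\cdot|)$ extend at the cost of a factor $\lambda$; see \cite{LS} for this property. In particular $\lambda_n=1$ for injective spaces.
\end{example}

The second assertion below is essentially due to Hausmann \cite{Hausmann}.

\begin{proposition}\label{prop:manifold}
For a closed connected Riemannian manifold $M$ and every $n\geq1$, we have $\kappa_n(M)\leq\lambda_n(M)<\infty$ and $\sep\pi_n(M)>0$. In particular $\mu$ is an ultra-metric on $\pi_n(M)$.
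\end{proposition}

\begin{proof}
The inequality $\kappa_n\leq\lambda_n$ holds by definition. Embed $M$ smoothly, and hence bi-Lipschitzly, in a Euclidean space. Let $r$ be a Lipschitz retraction of a neighborhood onto $M$. Choose $\epsilon_0>0$ so that this neighborhood contains the convex hull of every subset of $M$ of diameter at most $\epsilon_0$.

Let $u$ be a lattice map of step at most $\delta$ with basepoint $x_0$. If $\delta\leq\epsilon_0$, interpolate multilinearly and apply $r$. This gives a $c_1\delta$-Lipschitz filling. If $\delta>\epsilon_0$, lift the values of $u$ through $\exp_{x_0}$ to the closed ball of radius $\diam(M)$, lifting $x_0$ to $0$. Then interpolate multilinearly and apply $\exp_{x_0}$. This gives a $c_2$-Lipschitz filling, and $c_2\leq(c_2/\epsilon_0)\delta$. The constants $c_1,c_2$ depend only on $M$ and $n$, so $\lambda_n(M)<\infty$.

Taking convex combinations and applying $r$ also defines a map $\VR_{\epsilon_0}(M)\to M$. It takes the discretization of $\alpha$ on a very fine grid to a map uniformly close to $\alpha$, hence homotopic to $\alpha$. So $\Phi_{\epsilon_0}$ is injective.
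\end{proof}

\section{Stability of the Ultra-metric}\label{sec:stability}

\subsection{Comparing homotopy groups through a subgroup}

\begin{theorem}[Subgroup correspondence]\label{thm:subgroup}
Let $R$ be a correspondence between metric spaces $X$ and $Y$ with $\dis(R)<\delta$, and let $(x_0,y_0)\in R$. For all $n\geq1$ and $w>0$ there is a subgroup $\Gamma$ of $\pi_n(X,x_0)\times\pi_n(Y,y_0)$ with the following properties.
\begin{enumerate}
\item[(i)] Every $(g,h)\in\Gamma$ satisfies
\[
\|h\|\leq\delta+\max\{\|g\|,w\}\quad\text{and}\quad\|g\|\leq\delta+\max\{\|h\|,w\}.
\]
In particular $\dis(\Gamma)\leq\delta+w$.
\item[(ii)] If $w>\omega_n^X(\delta)$, then $\Gamma$ projects onto $\pi_n(Y,y_0)$. If $w>\omega_n^Y(\delta)$, then $\Gamma$ projects onto $\pi_n(X,x_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose basepoint preserving maps $\varphi:X\to Y$ and $\psi:Y\to X$ with $(x,\varphi(x))\in R$ and $(\psi(y),y)\in R$ for all $x$ and $y$. They need not be continuous. For each $\epsilon$ they induce simplicial maps $\VR_\epsilon(X)\to\VR_{\epsilon+\delta}(Y)$ and $\VR_\epsilon(Y)\to\VR_{\epsilon+\delta}(X)$, which commute with the inclusions. On grid maps, $\varphi_*[u]_\epsilon=[\varphi\circ u]_{\epsilon+\delta}$, and likewise for $\psi$. Define
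\begin{equation}\label{eq:Gamma}
\Gamma:=\big\{(g,h):\ \varphi_*\Phi_w(g)=\Phi_{w+\delta}(h)\ \text{ and }\ \psi_*\Phi_w(h)=\Phi_{w+\delta}(g)\big\}.
\end{equation}
This is a subgroup, since all the maps involved are homomorphisms.

\claim{1} property (i) holds.

Let $(g,h)\in\Gamma$ and $t>\max\{\|g\|,w\}$. Pushing the first identity in \eqref{eq:Gamma} forward to $\VR_{t+\delta}(Y)$ gives $\Phi_{t+\delta}(h)=\varphi_*\Phi_t(g)=1$. So $\|h\|\leq t+\delta$. The other inequality is symmetric. If $(g',h')\in\Gamma$ as well, apply both inequalities to $(g^{-1}g',h^{-1}h')\in\Gamma$ to get $|\mu(g,g')-\mu(h,h')|\leq\delta+w$.

\claim{2} property (ii) holds.

By symmetry, it suffices to assume $w>\omega_n^X(\delta)$ and to find a partner for a given $h\in\pi_n(Y,y_0)$. Put $\eta:=\min\{w,\delta-\dis(R)\}>0$. For large $N$, we can represent $h$ by a map $\beta$ on $B_N$ for which $G_N$ is $\eta$-fine. Let $v:=\beta|_{V(G_N)}$. The lattice map $\psi\circ v$ has step at most $\eta+\dis(R)\leq\delta$. So it has a filling $\alpha$ for which $G_N'$ is $w$-fine. Let $g:=[\alpha]$ and $u:=\alpha|_{V(G_N')}$. Then $\Phi_\epsilon(g)=[u]_\epsilon$ and $\Phi_\epsilon(h)=[v]_\epsilon$ for all $\epsilon\geq w$. Hence $(g,h)\in\Gamma$ provided that
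\begin{equation}\label{eq:goal}
[\varphi\circ u]_{w+\delta}=[v]_{w+\delta}\quad\text{and}\quad[u]_{w+\delta}=[\psi\circ v]_{w+\delta}.
\end{equation}

Let $c$ be a cell of $G_N'$ inside a cell $C$ of $G_N$, and let $p\in V(c)$ and $q\in V(C)$. Round each coordinate of $p$ to the nearest integer. This gives a vertex $\bar p$ of $C$ with $|p-\bar p|\leq\frac13$. Thus $p$ and $\bar p$ lie in a common cell of $G_N'$, and $d_X(u(p),u(\bar p))\leq w$. Moreover $u(\bar p)=\psi(v(\bar p))$, so $(u(\bar p),v(\bar p))\in R$. It follows that
\begin{align*}
d_Y\big(\varphi(u(p)),v(q)\big)&\leq d_Y\big(\varphi(u(p)),v(\bar p)\big)+\eta\leq w+\dis(R)+\eta\leq w+\delta,\\
d_X\big(u(p),\psi(v(q))\big)&\leq w+d_X\big(\psi(v(\bar p)),\psi(v(q))\big)\leq w+\delta.
\end{align*}
Each of the sets $u(V(c))$, $\varphi(u(V(c)))$, $v(V(C))$ and $\psi(v(V(C)))$ also has diameter at most $w+\delta$. So Lemma \ref{lem:compare} gives both identities in \eqref{eq:goal}.
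\end{proof}

\subsection{Stability and rigidity of $\pi_n(\bullet)$}

\begin{proof}[Proof of Theorem \ref{thm:pin}]
We may assume $\dgh(X,Y)<\infty$. Let $\delta>2\,\dgh(X,Y)$, and choose a correspondence $R$ with $\dis(R)<\delta$ and basepoints $(x_0,y_0)\in R$.

For (a), take $w>\lambda\delta/3$. By \eqref{eq:omega} and Theorem \ref{thm:subgroup}, $\Gamma$ is a correspondence between $\pi_n(X)$ and $\pi_n(Y)$ of distortion at most $\delta+w$. Now let $w\searrow\lambda\delta/3$ and $\delta\searrow2\,\dgh(X,Y)$. Part (b) is the same with $w>\kappa\delta$.

For (c), take $w>\lambda\delta/3$ again. Every $h\in\pi_n(Y)$ lies in some pair $(g,h)\in\Gamma$, so $\|h\|\leq\delta+\max\{\diam\pi_n(X),w\}$. Pass to the same limits.
\end{proof}

The constant $1$ that M\'emoli and Zhou asked about does hold when neither space has small essential spheres.

\begin{corollary}[Rigidity]\label{cor:rigid}
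In the setting of Theorem \ref{thm:pin}(a), suppose that
\[
\min\{\sep\pi_n(X),\ \sep\pi_n(Y)\}>2\big(1+\tfrac\lambda3\big)\cdot\dgh(X,Y).
\]
Then $\pi_n(X)\cong\pi_n(Y)$ as groups, and $\dgh\big(\pi_n(X),\pi_n(Y)\big)\leq\dgh(X,Y)$.
\end{corollary}

\begin{proof}
Choose $\delta>2\,\dgh(X,Y)$ and $w>\lambda\delta/3$ so that $\delta+w$ is less than both separations. If $(1,h)\in\Gamma$, then $\|h\|\leq\delta+w$, so $h=1$. The same holds with the factors exchanged. Hence $\Gamma$ is the graph of an isomorphism. All non-trivial classes have norm greater than $w$, so Theorem \ref{thm:subgroup}(i) gives $\dis(\Gamma)\leq\delta$. Let $\delta\searrow2\,\dgh(X,Y)$.
\end{proof}

For $n=\lambda=1$, the existence of the isomorphism is a version of \cite[Theorem 1.3]{RM}.

\section{Examples: Optimality of the Constants}\label{sec:examples}

\subsection{A cube with collapsed boundary}

For $L>0$, let $Q:=[0,L]^n$ and $b(p):=\dist(p,\partial Q)$. Let $Y_L:=Q/\partial Q$, with the metric
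\[
d_Y(p,q):=\min\{|p-q|,\ b(p)+b(q)\}.
\]
We write $*$ for the collapsed point, so that $b=d_Y(\cdot,*)$. The space $Y_L$ is geodesic and homeomorphic to $\bbS^n$. For $n=1$ it is the circle of length $L$.

\begin{lemma}\label{lem:sep}
$\sep\pi_n(Y_L)\geq L/3$.
\end{lemma}

\begin{proof}
Fix $0<\epsilon<L/3$. We show that $\Phi_\epsilon$ is injective. Call $p\in Q$ \emph{deep} if $b(p)>\epsilon$. Label the deep points by $\ell(p):=0\in\R^n$. Label every other point by the outward normal $\ell(p)\in\{\pm e_1,\dots,\pm e_n\}$ of a facet of $Q$ nearest to it.

\claim{1} a simplex of $\VR_\epsilon(Y_L)$ with a deep vertex $z$ contains neither $*$ nor two vertices with opposite non-zero labels.

Since $b(z)>\epsilon$, every vertex $p$ of the simplex satisfies $p\neq*$ and $|p-z|\leq\epsilon$. Suppose that two vertices have $\ell(p)=-e_j$ and $\ell(q)=e_j$. Then
\[
L-b(p)-b(q)=q_j-p_j\leq|p-q|\leq2\epsilon,
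\]
so $b(p)+b(q)>\epsilon$. As $d_Y(p,q)\leq\epsilon$, this forces $|p-q|\leq\epsilon$. Hence $L\leq b(p)+b(q)+\epsilon\leq3\epsilon$, a contradiction.

\medskip
Let $O$ be the unit $\ell^1$-ball of $\R^n$. Define $r:\VR_\epsilon(Y_L)\to O/\partial O$ by extending $\ell$ affinely over the simplices that have a deep vertex, and sending all other simplices to the collapsed point. By Claim 1, if a simplex has a deep vertex, then its faces without deep vertices go into $\partial O$. So $r$ is well defined and continuous.

\claim{2} $r_*\Phi_\epsilon$ takes a generator of $\pi_n(Y_L)\cong\Z$ to a generator of $\pi_n(O/\partial O)\cong\Z$.

A generator $h$ is represented by the quotient map $Q\to Y_L$. Take a grid on $Q$ of mesh at most $\epsilon$, and let $f:Q\to O$ be the multilinear interpolation of the labels of its vertices. Points with opposite non-zero labels are at least $L-2\epsilon>\epsilon$ apart in $Q$. So $f$ sends each cell without deep vertices into $\partial O$, and this includes all cells that meet $\partial Q$. Thus $f$ induces a map $(Q,\partial Q)\to(O,\partial O)$ that represents $r_*\Phi_\epsilon(h)$.

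For $p\in\partial Q$, the vector $f(p)$ is a convex combination of outward normals of facets within distance $\epsilon<L/2$ of $p$. Hence $\langle f(p),p-o\rangle>0$, where $o$ is the center of $Q$. So $f|_{\partial Q}$ is homotopic in $\R^n\setminus\{0\}$ to $p\mapsto p-o$, and $f$ has degree one. This proves Claim 2 and the lemma.
\end{proof}

The next two lemmas are needed only for part (a) with $n\geq2$. A \emph{face} of $G_N$ is a face, of any dimension, of one of its cells.

\begin{lemma}\label{lem:interp}
Let $\Omega$ be a union of faces of $G_N$. Let $f$ map the vertices of $\Omega$ to $Q$, so that the vertices of each face in $\Omega$ have an image of diameter at most $t$. Then $f$ extends to a map $\Omega\to Q$ that, on each face, is $t$-Lipschitz and takes values in the smallest box containing the images of the vertices of that face.
\end{lemma}

\begin{proof}
We treat one coordinate of $f$ at a time. Let $M_F$ and $m_F$ be its maximum and minimum on the vertices of a face $F$. Assign the value $\frac12(M_F+m_F)$ to the center of $F$, and extend affinely over the barycentric subdivision.

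Consider the simplex given by faces $F_0\subset\dots\subset F_k$ with $\dim F_i=i$. Consecutive centers differ by $\pm\frac12e_{j_i}$, with distinct indices $j_i$. So the absolute values of the partial derivatives on this simplex sum to
\[
\sum_{i=1}^k\big|(M_{F_i}-M_{F_{i-1}})+(m_{F_i}-m_{F_{i-1}})\big|\leq M_{F_k}-m_{F_k}\leq t,
\]
because $M_{F_i}$ increases with $i$, $m_{F_i}$ decreases, and $M_{F_0}=m_{F_0}$. This is the required Lipschitz bound for the $\ell^\infty$-norm.
\end{proof}

\begin{lemma}\label{lem:seven}
$\lambda_n(Y_L)\leq7$ for all $n$ and $L$.
\end{lemma}

\begin{proof}
Rescaling only changes $L$, so it suffices to find a $7$-Lipschitz filling of a lattice map $u$ of step at most $1$. If $L\leq7$, lift $u$ to $Q$, sending $*$ to a fixed boundary point. Then apply Lemma \ref{lem:interp} with $\Omega=B_N$ and $t=L$, and project to $Y_L$. From now on let $L>7$.

\claim{1} there is a $\frac73$-Lipschitz map $U:B_N\to Y_L$, constant on $\partial B_N$, such that $d_Y(U(p),u(p))\leq2$ for all $p\in V(G_N)$.

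Let $\Omega$ be the union of the faces all of whose vertices $p$ satisfy $b(u(p))>\frac12$. Any two vertices $p,q$ of such a face have $|u(p)-u(q)|\leq1$, by the formula for $d_Y$. Lemma \ref{lem:interp} gives an extension $f:\Omega\to Q$ that is $1$-Lipschitz on each face.

Let $\rho:Q\to Y_L$ dilate about the center of $Q$ by the factor $\frac{L}{L-4}<\frac73$, and then send everything outside the interior of $Q$ to $*$. The map $\rho$ is $\frac73$-Lipschitz, equals $*$ on $\{b\leq2\}$, and satisfies $d_Y(\rho(z),z)\leq2$ for all $z\in Q$. Put $U:=\rho\circ f$ on $\Omega$ and $U:=*$ elsewhere.

If a cell $C$ is not contained in $\Omega$, then $b\circ u\leq\frac12$ at one of its vertices, so $b\circ u\leq\frac32$ at all of them. Each point of $C\cap\Omega$ lies in a face of $C$ that belongs to $\Omega$, within distance $\frac12$ of a vertex of that face. Hence $b\circ f\leq2$ on $C\cap\Omega$, and $U=*$ on all of $C$. Thus $U$ is $\frac73$-Lipschitz on every cell. The bound at the vertices is clear. Finally, $\partial B_N$ is either disjoint from $\Omega$, or contained in $\Omega$ with $f$ constant on it. This proves the claim.

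\medskip
Let $k:[0,N]\to[0,N]$ be the continuous function that equals $j$ within distance $\frac27$ of each integer $j$ and is affine in between. It is $\frac73$-Lipschitz. Hence $U'(p):=U(k(p_1),\dots,k(p_n))$ is $\frac{49}{9}$-Lipschitz, and $\frac{49}{9}<7$.

Let $Z$ be either an interior vertex of $G_N$ or the whole of $\partial B_N$. The closed $\frac27$-neighborhoods of these sets $Z$ are pairwise disjoint, and $U'$ has the constant value $U(Z)$ on the neighborhood of $Z$. There, replace $U'$ by $p\mapsto\gamma_Z\big(\frac72\dist(p,Z)\big)$, where $\gamma_Z:[0,1]\to Y_L$ is a constant speed geodesic from $u(Z)$ to $U(Z)$. As $\gamma_Z$ has length at most $2$, the result is a $7$-Lipschitz filling of $u$.
\end{proof}

\subsection{Folding the cube onto a contractible space}\label{sec:fold}

Fix $\lambda\geq1$ and put $L:=\lambda+3$. Let $T$ be the tree formed by a \emph{spine} $[0,\lambda]$ and three \emph{hairs} of length $\frac12$, attached at $0$, $\frac\lambda2$ and $\lambda$. For $\lambda=1$ this is, up to scale, the tree of \cite{RM}. Let $F:[0,L]\to T$ be the unit speed walk from $0$ to $\lambda$ that goes up and down each hair on reaching its foot. Write $\hat s:=\min\{s,L-s\}$ and $m(x):=d_T(x,\{0,\lambda\})$.

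\begin{lemma}\label{lem:walk}
For $s,t\in[0,L]$ the following hold.
\begin{enumerate}
\item[(i)] $\hat s\leq m(F(s))+1$.
\item[(ii)] If $\hat s,\hat t\geq\frac12$, then $|s-t|\leq d_T(F(s),F(t))+1$.
\item[(iii)] If $\hat s\leq\frac12$, then $\hat s+\hat t\leq d_T(F(s),F(t))+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume $s\leq L/2$. Part (i) is trivial for $s\leq1$, and otherwise $m(F(s))=s-1$. For (ii), the restriction of $F$ to $[\frac12,L-\frac12]$ is a geodesic with a single detour of length $1$.

In (iii), the point $F(s)$ lies at height $s$ on the first hair. The case $t\leq\frac12$ is trivial. If $\frac12\leq t\leq1$, then $F(t)$ lies at height $1-t$ on the same hair, so $d_T(F(s),F(t))\geq s+t-1$. If $t\geq1$, then $d_T(F(s),F(t))=s+d_T(0,F(t))\geq s+\hat t-1$ by (i).
\end{proof}

Let $E:=T^n$ with the maximum metric $d_E$. Let $A\subset E$ be the boundary of the cube $[0,\lambda]^n$ formed by the spines, and let $a(x):=d_E(x,A)$. We define $X_\lambda$ to be the set $E$ with the metric
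\[
d_X(x,x'):=\min\{d_E(x,x'),\ a(x)+a(x')+1\}.
\]
The triangle inequality holds because $a$ is non-negative and $1$-Lipschitz for $d_E$.

\begin{proposition}\label{prop:fold}
The space $X_\lambda$ is compact and contractible, $\lambda_n(X_\lambda)\leq\lambda$, and $\dgh(X_\lambda,Y_{\lambda+3})\leq\frac12$. For $\lambda=1$ it is isometric to $E$.
\end{proposition}

\begin{proof}
Since $A$ has $d_E$-diameter $\lambda$, we have $d_E(x,x')\leq a(x)+a(x')+\lambda$. Hence $d_X\leq d_E\leq\lambda\,d_X$. The space $E$ is compact, contractible and injective. A $\delta$-Lipschitz map into $X_\lambda$ is $\lambda\delta$-Lipschitz into $E$, so it has a $\lambda\delta$-Lipschitz extension into $E$, and thus into $X_\lambda$. By Example \ref{ex:basic}, $\lambda_n(X_\lambda)\leq\lambda$. It remains to bound the distance to $Y_L$.

For $t\geq0$, let $P_t:T\to T$ move each point at height greater than $t$ on a hair down to height $t$, and fix all other points. Considering separately the case of two points on the same hair, we get
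\[
d_T(P_t(x),P_{t'}(x'))\leq\max\{d_T(x,x'),|t-t'|\}.
\]
Therefore the map
\[
\Psi:Q\to E,\qquad\Psi(p):=\big(P_{b(p)}(F(p_1)),\dots,P_{b(p)}(F(p_n))\big),
\]
is $1$-Lipschitz. It sends $\partial Q$ into $A$. If $b(p)\geq\frac12$, then $\Psi(p)=(F(p_1),\dots,F(p_n))$. As $F$ maps $[\frac12,L-\frac12]$ onto $T$, the map $\Psi$ is surjective. So the pairs $(\Psi(p),p)$, for $p\in Q$, give a correspondence between $X_\lambda$ and $Y_L$. We show that its distortion is at most $1$. Let $p,q\in Q$, $x:=\Psi(p)$ and $x':=\Psi(q)$, and recall that $b(p)=\min_i\hat p_i$.

\claim{1} $d_X(x,x')\leq d_Y(p,q)+1$.

This follows from $d_E(x,x')\leq|p-q|$, $a(x)\leq b(p)$ and $a(x')\leq b(q)$.

\claim{2} $d_Y(p,q)\leq a(x)+a(x')+2$.

It suffices to show that $b(p)\leq a(x)+1$, and we may assume $b(p)>1$. Every point of $A$ has a coordinate in $\{0,\lambda\}$. So $a(x)\geq\min_im(F(p_i))\geq b(p)-1$ by Lemma \ref{lem:walk}(i).

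\claim{3} $d_Y(p,q)\leq d_E(x,x')+1$.

If $b(p),b(q)\geq\frac12$, apply Lemma \ref{lem:walk}(ii) to each coordinate. If $b(p),b(q)<\frac12$, then $d_Y(p,q)\leq1$. Otherwise, say $b(p)<\frac12\leq b(q)$, and choose $i$ with $\hat p_i=b(p)$. The point $F(p_i)$ has height exactly $b(p)$, so $x_i=F(p_i)$. Also $x'_i=F(q_i)$. By Lemma \ref{lem:walk}(iii),
\[
d_Y(p,q)\leq b(p)+b(q)\leq\hat p_i+\hat q_i\leq d_T(x_i,x'_i)+1\leq d_E(x,x')+1.
\]

Claims 2 and 3 give $d_Y(p,q)\leq d_X(x,x')+1$. With Claim 1, this completes the proof.
\end{proof}

\subsection{Truncated metrics}

\begin{proposition}\label{prop:trunc}
For all $n\geq1$ and $\kappa\geq1$ there are compact metric spaces $X$ and $Y$, homeomorphic to the $n$-ball and to $\bbS^n$ respectively, such that
\[
\kappa_n(X)\leq\kappa,\qquad\kappa_n(Y)=1,\qquad\dgh(X,Y)\leq\tfrac12,\qquad\sep\pi_n(Y)\geq1+\kappa.
\]
\end{proposition}

\begin{proof}
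Let $S$ be the round $n$-sphere of radius $1+\kappa$, with its geodesic metric $d_S$. Let $D$ be the closed Euclidean ball of radius $\pi(1+\kappa)$ in a tangent space of $S$. The map $\exp:D\to S$ is surjective and $1$-Lipschitz. Let $Y$ be $S$ with the metric $d_Y:=\min\{d_S,1+\kappa\}$, and let $X$ be $D$ with
\[
d_X(x,x'):=\min\{\|x-x'\|_2,\ d_S(\exp x,\exp x')+1,\ \kappa\}.
\]
This is a metric because $\exp$ is $1$-Lipschitz. Below distance $1$ it agrees with the Euclidean metric. With $s:=d_S(\exp x,\exp x')$, we have $\min\{s,\kappa\}\leq d_X(x,x')\leq\min\{s+1,\kappa\}$. So the graph of $\exp$ is a correspondence of distortion at most $1$.

Fill a lattice map into $X$ of step at most $\delta$ by multilinear interpolation in $D$. If $\delta<1$, each cell has an image of diameter at most $\delta$, since Euclidean convex hulls do not increase diameters. If $\delta\geq1$, then $\diam(X)\leq\kappa\leq\kappa\delta$. Thus $\kappa_n(X)\leq\kappa$.

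Now consider a lattice map into $Y$ of step at most $\delta$. If $\delta\geq1+\kappa$, any filling will do, and we get one by lifting to $D$. If $\delta<1+\kappa$, interpolate multilinearly in $\R^{n+1}$ and project radially to $S$. A closed cap of radius $\delta$ is smaller than a hemisphere, so it is closed under such normalized convex combinations. Hence a point $z$ in the image of a cell is within $\delta$ of the values at all vertices of the cell. It follows in turn that the cap of radius $\delta$ about $z$ contains the image of the cell. Thus $\kappa_n(Y)=1$.

Normalized convex combinations also define a map $\VR_\epsilon(Y)\to Y$ for every $\epsilon<1+\kappa$. As in Proposition \ref{prop:manifold}, it induces a left inverse of $\Phi_\epsilon$. So $\sep\pi_n(Y)\geq1+\kappa$.
\end{proof}

\subsection{Proofs of optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $X:=X_\lambda$ and $Y:=Y_{\lambda+3}$, so that $\pi_n(X)$ is trivial. Lemma \ref{lem:sep}, Theorem \ref{thm:pin}(c) and Proposition \ref{prop:fold} give
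\[
1+\tfrac\lambda3\leq\sep\pi_n(Y)\leq\diam\pi_n(Y)\leq2\big(1+\tfrac\lambda3\big)\cdot\dgh(X,Y)\leq1+\tfrac\lambda3 .
\]
So all these are equalities. Hence $\dgh(X,Y)=\frac12$ and equality holds in (c). Moreover
\[
\dgh\big(\pi_n(X),\pi_n(Y)\big)=\tfrac12\diam\pi_n(Y)=\big(1+\tfrac\lambda3\big)\cdot\dgh(X,Y).
\]
The hypothesis $\lambda_n(Y)\leq\lambda$ of (a) holds for $n=1$ because $Y$ is geodesic, and for $\lambda\geq7$ by Lemma \ref{lem:seven}.

For (b), take the spaces of Proposition \ref{prop:trunc}. By Theorem \ref{thm:pin}(b),
\[
\tfrac12(1+\kappa)\leq\tfrac12\diam\pi_n(Y)=\dgh\big(\pi_n(X),\pi_n(Y)\big)\leq(1+\kappa)\cdot\dgh(X,Y)\leq\tfrac12(1+\kappa).
\]
Again all these are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
By Example \ref{ex:basic}, the inequality is Theorem \ref{thm:pin}(a) with $n=\lambda=1$. In this case the extremal spaces above are the tree $X_1=T$ and the circle $Y_4$.
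\end{proof}

\begin{remark}
The pair $(X_\lambda,Y_{\lambda+3})$ satisfies the hypothesis of Corollary \ref{cor:rigid} with equality in place of the strict inequality, yet its $n$-th homotopy groups are $0$ and $\Z$. So the threshold in that corollary is also optimal for $n=1$ and for $\lambda\geq7$.
\end{remark}

\section{Discussion and Open Problems}\label{sec:discussion}

\paragraph{Small filling constants.}
For $n\geq2$ and $1\leq\lambda<7$, the examples of \S\ref{sec:fold} attain the one-sided bound in Theorem \ref{thm:pin}(c), but we do not know the best constant in the two-sided bound (a). The number $7$ comes only from Lemma \ref{lem:seven}, and we do not claim that it is optimal there. A first question is to find the infimum of $\lambda_n(Y)$ over the spaces $Y$ for which $\mu$ is non-zero on $\pi_n(Y)$.

\paragraph{Geodesic spaces in higher degrees.}
For $\lambda>1$, our extremal spaces $X_\lambda$ are not geodesic. Can the constants in Theorem \ref{thm:pin} be lowered for $n\geq2$ if both spaces are also assumed to be geodesic?

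\paragraph{Dendrograms over higher homotopy groups.}
M\'emoli and Zhou suggested building a tree structure on $\pi_n$ by first finding conditions under which the persistent structure maps are surjective. Neither the definition of $\mu$ nor its stability requires this. Their definition of a dendrogram does, however, ask that the partitions be locally constant to the right of every scale, and we have not proved this for $n\geq2$. Does it hold for every closed Riemannian manifold?

\end{document}
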